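\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
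\newcommand{\detq}{\operatorname{det}_q}
\newcommand{\bt}{\,\widetilde{\otimes}\,}
\newcommand{\git}{/\!\!/}

\title{Fourier--Laplace isomorphism for quantized wild character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct flat quantizations over $\CC[q^{\pm1}]$ of the wild character varieties of $GL_n$ for all unramified irregular types, and we extend Jordan's quantized multiplicative quiver varieties to Boalch's coloured quivers.
We then prove that Boalch's Fourier--Laplace isomorphisms, which identify wild character varieties of different ranks, lift to these quantizations.
The main tool is the Gauss decomposition of a product of quantum Stokes matrices.
\end{abstract}

\maketitle

\section{Introduction}
This paper is about quantizing the monodromy data of connections with irregular singularities.
When the singularities are regular, such data form a character variety, whose quantization by quantum groups is well understood \cite{AGS,BBJ}.
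In genus zero there is a second approach.
The character varieties of $GL_n$ are then the \textit{multiplicative quiver varieties} of Crawley-Boevey--Shaw \cite{CBS} for star-shaped quivers, and Jordan \cite{Jor} has quantized multiplicative quiver varieties in general.

At an irregular pole, the monodromy must be supplemented by Stokes matrices.
Boalch \cite{Bo14} made the resulting \textit{wild character varieties} into Poisson varieties by means of \textit{fission}, an operation that breaks the structure group to a Levi subgroup.
These varieties are related to one another by the Fourier--Laplace transform, which changes both the rank and the number of poles.
To organize this, Boalch \cite{Bo15} attached multiplicative quiver varieties to \textit{coloured} quivers.
He proved that the variety of a \textit{supernova graph} with $k$-partite core can be read as a wild character variety in $k+1$ ways.
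For example, the triangle with dimension vector $(1,1,1)$ describes rank three connections with one pole of order three, and also rank two connections with poles of orders three and one.
This variety differs from the one that Crawley-Boevey--Shaw attach to the triangle, so Jordan's construction does not apply to it.

It is natural to ask for a quantum version of this theory, and parts of one exist.
When the formal monodromy lies in a torus, there are quantizations by $R$-matrix algebras \cite{CMR}, cluster algebras \cite{GS}, and factorization homology \cite{JLSS}.
For a regular leading coefficient, Xu \cite{Xu} has recently derived exchange relations for quantum Stokes matrices at a pole of any order.
Li-Bland--\v{S}evera describe fission spaces by quilted surfaces \cite{LS1} and quantize moduli spaces of this kind over $\CC[[\hbar]]$ using an associator \cite{LS2}.
The de Rham side in genus zero is treated in \cite{CRY}.
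For the Fourier--Laplace transform, repeated eigenvalues cannot be avoided, because their multiplicities make up the dimension vector.
To our knowledge, neither an algebraic quantization in that generality nor a quantum form of Boalch's isomorphisms has been available.
We provide both:

\begin{main}
Let $\LL=\CC[q^{\pm1}]$.
\begin{enumerate}
\item For any curve with at least one marked point and any unramified irregular types for $GL_n$, the space of Stokes representations has a quantization over $\LL$ with a quantum moment map. Its invariants form a flat deformation of the wild character variety that induces Boalch's Poisson bracket.
\item The same holds for the space of invertible representations of a coloured quiver. If every edge has its own colour, we recover Jordan's algebra.
\item Let $\Gamma$ be a simply-laced supernova graph with $k$-partite core, and suppose that $q$ is not a root of unity. The quantized multiplicative quiver variety of $\Gamma$ is isomorphic to the quantized wild character variety of each of its $k+1$ readings.
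\end{enumerate}
\end{main}
\noindent The isomorphisms in (3) come from isomorphisms before Hamiltonian reduction, which hold over $\LL$ and hence for all $q$.

Rather than quantizing a fission space, we quantize the operation of gluing it on.
Given an algebra with a moment map $M$, we adjoin a chain of Stokes matrices on both sides of $M$ and take the Gauss decomposition of the product.
The block diagonal factor is the new moment map.
Each Stokes matrix passes between the $R$-matrices of two opposite orderings of the blocks, and once this is built into the notation, the PBW property, the moment map equation, and the classical limit each follow from one short computation.
For a torus, the chain relations are of the kind satisfied by $q$-bosons \cite{Kas,HL} and by the matrices of \cite{Xu}.
Part (3) follows the plan of \cite{Bo15}: it is assembled from three elementary isomorphisms, which we construct explicitly.

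Finally, we mention what is not done here.
We do not treat ramified irregular types, groups of other types, or the reflection isomorphisms of \cite{Bo15}.
Our algebras are built from orderings of eigenspaces, and we show only that a cyclic reordering of the parts of a core is immaterial.
As in \cite{Jor}, conjugacy classes are imposed by quantum Hamiltonian reduction, and the flatness statements concern the algebras before this step.

\subsection*{Notation}
The following conventions are used throughout:
\begin{itemize}
\item the ground ring is $\LL$ until \ref{Red}, and $\nu:=q-q^{-1}$;
\item algebras are written with calligraphic letters;
\item the subscripts $1,2$ on a matrix give the tensor leg in which it acts, and $P$ is the flip;
\item every structure group is a product of general linear groups, realized by block diagonal matrices.
\end{itemize}

\section{Hamiltonian algebras}
In this section, we review quantum moment maps and say what we mean by a quantization of a quasi-Hamiltonian variety.

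\subsection{Quantum groups}
Our references are \cite{Maj,PW,GJS}.

\subsubsection{Covariant matrices}
For a space $V$ with an ordered basis, let
\[
R=\sum_{i,j}q^{\delta_{ij}}E_{ii}\otimes E_{jj}+\nu\sum_{i>j}E_{ij}\otimes E_{ji}.
\]
It satisfies the Hecke relation $R_{12}-R_{21}^{-1}=\nu P$.
The Hopf algebra $\cO_q(GL(V))$ is generated by the entries of a matrix $T$ and its inverse, subject to the FRT relation $R_{12}T_1T_2=T_2T_1R_{12}$.
It is coquasitriangular, with $\langle T_1,T_2\rangle=R_{12}$.
For a product $G$ of general linear groups, we take the tensor product.

A \textit{$G$-algebra} is a flat right $\cO_q(G)$-comodule algebra.
A matrix $Z$ over it is \textit{covariant} if the coaction sends $Z$ to $(T^E)^{-1}ZT^{E'}$, where $T^E$ and $T^{E'}$ are the matrices of comodules that are free of finite rank.
The entries of covariant matrices span the algebra.
In a formula involving $Z$, each $R$-matrix is evaluated in the comodules labeling the adjacent indices.
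It is the identity if one of them is trivial.

The \textit{fusion} of a $G\times G$-algebra is the $G$-algebra with the diagonal coaction and the product $a*b=a_{(0)}b_{(0)}\langle a'_{(1)},b_{(1)}\rangle$, where we use the second coaction on $a$ and the first on $b$.
The fusion of $\cA\otimes\cA'$ is the braided tensor product $\cA\bt\cA'$.
For $Z$ over $\cA$ and $Z'$ over $\cA'$, its relations are
\begin{equation}\label{Braid}
R_{12}^{-1}Z'_1R_{12}Z_2=Z_2R_{12}^{-1}Z_1'R_{12}.
\end{equation}

\subsubsection{Moment maps}
A block diagonal matrix $M$ with coaction $M\mapsto T^{-1}MT$ is a \textit{moment matrix} if
\begin{equation}\label{Mom}
R_{21}M_1R_{12}Z_2=Z_2R_{21}M_1R_{12}
\end{equation}
for all covariant $Z$.
Entry by entry, this says that $Mb=b_{(0)}\langle b_{(1)},T\rangle M\langle T,b_{(2)}\rangle$.
Thus, it can be checked on generators, and it implies that $M$ commutes with invariants.
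The case $Z=M$ is the reflection equation.
An invertible moment matrix is a \textit{moment map}, and a $G$-algebra with a moment map is \textit{Hamiltonian}.

\begin{prop}[\cite{Maj,DM,GJS,Saf}]\label{Std}
We have the following:
\begin{enumerate}
\item A moment matrix $M$ for $GL(V)$ has a quantum determinant $\detq M$, which is invariant and becomes $\det M$ at $q=1$. If $b$ has degree $j$ for the center of $GL(V)$, then $(\detq M)b=q^{2j}b\detq M$. Inverting $\detq M$ is the same as universally inverting $M$.
\item If $M\oplus M'$ is a moment map for $G\times G$, then $MM'$ is a moment map for the fusion.
\item Let $\mathcal{R}$ be the algebra generated by an invertible matrix $M$ subject to the reflection equation. For any $G$-algebra $\cA$, the relations \eqref{Mom} make $\cA\otimes\mathcal{R}$ a Hamiltonian $G$-algebra.
\end{enumerate}
\end{prop}
\noindent The localization in (1) is the colimit of multiplication by $\detq M$.
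Hence, it is again a $G$-algebra, and it commutes with base change.

\subsection{Quasi-Hamiltonian varieties}
Let $(X,\omega,\mu)$ be a smooth affine quasi-Hamiltonian $G$-variety \cite{AMM} for the trace form, with the signs of \cite{Bo14}.
For $\zeta\in\mathfrak{g}$, let $\zeta_X$ be the derivative of the action, so that $\zeta_X(Z)=\zeta Z-Z\zeta$ for a covariant matrix of functions.

\subsubsection{Two-forms}
Following \cite{Sev}, we make the pairs of an invertible matrix of functions and a two-form into a group:
\[
(a,\omega)(b,\omega')=\left(ab,\ \omega+\omega'-\tfrac12\tr(a^{-1}da\wedge db\,b^{-1})\right),\qquad [a]:=(a,0).
\]
Fusion replaces $(\mu\oplus\mu',\omega)$ with $(\mu,\omega)[\mu']$.
If $v$ is a vector field and $\xi,\eta$ are matrices of functions such that $v(a)=\xi a-a\eta$, we set
\[
\alpha_{(a,\omega)}(v;\xi,\eta):=\iota_v\omega+\tfrac12\tr\left(\xi\,da\,a^{-1}+\eta\,a^{-1}da\right).
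\]
Suppose also that $v(b)=\eta b-b\zeta$.
The contraction of $v$ with $\tr(a^{-1}da\wedge db\,b^{-1})$ is then
\[
\tr\left((a^{-1}\xi a-\eta)\,db\,b^{-1}\right)-\tr\left((\eta-b\zeta b^{-1})\,a^{-1}da\right),
\]
and substituting this gives the additivity property (cf. \cite{ABM})
\begin{equation}\label{Add}
\alpha_{(a,\omega)(b,\omega')}(v;\xi,\zeta)=\alpha_{(a,\omega)}(v;\xi,\eta)+\alpha_{(b,\omega')}(v;\eta,\zeta).
\end{equation}
In this notation, the moment map axiom for $X$ is
\begin{equation}\label{QH}
\alpha_{(\mu,\omega)}(\zeta_X;\zeta,\zeta)=0.
\end{equation}
It holds pointwise, so $\zeta$ may be a function.

\subsubsection{Quantizations}
Let $(\cA,M)$ be a Hamiltonian $G$-algebra that becomes $(\CC[X],\mu)$ equivariantly at $q=1$.
Set $\{a,b\}=\nu^{-1}[a,b]|_{q=1}$, and write $R=1+\nu\rr$ to first order, so that $\rr_{12}+\rr_{21}=P$.
For covariant $Z$, let
\[
v_Z=\{-,Z_2\},\qquad \xi_Z=Z_2\rr_{21}-\rr_{21}Z_2,\qquad \eta_Z=\rr_{12}Z_2-Z_2\rr_{12}.
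\]
Here, leg 2 only lists the entries of $Z$, and $\xi_Z,\eta_Z$ are $\mathfrak g$-valued in leg 1.
To first order, \eqref{Mom} says that $v_Z(\mu)=\xi_Z\mu-\mu\eta_Z$.

\begin{defn}
$\cA$ is a \textit{quantization} of $X$ if, for all covariant $Z$,
\begin{equation}\label{Quant}
\alpha_{(\mu,\omega)}(v_Z;\xi_Z,\eta_Z)=-dZ.
\end{equation}
\end{defn}
\noindent Both sides are derivations in the entries of $Z$, so it is enough to check \eqref{Quant} on coordinates.
Since $\ker\omega\cap\ker d\mu=0$, the condition determines the bracket from $\omega$.

\begin{lem}\label{QLem}
Let $\cA$ be a quantization of $X$.
\begin{enumerate}
\item $\cA^G$ is a flat deformation of $\CC[X]^G$ that induces its quasi-Hamiltonian Poisson bracket.
\item A fusion of $\cA$ is a quantization of the corresponding fusion of $X$.
\end{enumerate}
\end{lem}

\begin{proof}
Over the local ring of $\LL$ at $q=1$, the coalgebra $\cO_q(G)$ is a direct sum of matrix coalgebras.
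Taking invariants therefore commutes with setting $q=1$.
For invariant $f$, we have $\xi_f=\eta_f=0$, so $v_f(\mu)=0$ and $\iota_{v_f}\omega=-df$.
These equations define the bracket on invariants \cite[Proposition 4.6]{AMM}, proving (1).

For (2), let $(\xi,\eta)$ and $(\xi',\eta')$ be the elements attached to $Z$ by the two copies of $G$.
The fusion attaches $(\xi+\xi',\eta+\eta')$ to $Z$, and it adds $(\xi'\oplus\eta)_X$ to $v_Z$.
Apply \eqref{Add} to $(\mu,\omega)[\mu']$ with middle element $\eta+\xi'$.
The result is the left side of \eqref{Quant} for $X$ plus the left side of \eqref{QH} for $\zeta=\xi'\oplus\eta$.
\end{proof}

\subsubsection{Surfaces}
Let $\Pi$ be the fundamental groupoid of a compact connected oriented surface with nonempty boundary, with one base point on each boundary circle.
The algebras below are well known \cite{AGS,STS}, and we only need to verify \eqref{Quant} for them.

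\begin{prop}\label{Tame}
For $G=GL(V)$, the quasi-Hamiltonian variety $\Hom(\Pi,G)$ has a quantization.
\end{prop}

\begin{proof}
This variety is obtained from copies of the double by fusion \cite{AMM}, so it suffices to treat the double.
It has coordinates $a,h\in G$ and moment map $h\oplus h'$, where $h'=a^{-1}h^{-1}a$.
Its two-form is determined by $(h,\omega)[a][h'][a^{-1}]=[1]$.

Start with an invertible matrix $a$ satisfying $R_{21}a_1a_2=a_2a_1R_{12}$, which is the FRT relation with the rows in reverse order.
The two copies of $G$ coact on its rows and columns.
Adjoin a moment map $h$ for the first copy by Proposition \ref{Std}(3), so that $R_{21}h_1R_{12}a_2=a_2h_1$.
Then $h'$ commutes with $h$, being invariant for the first copy, and
\[
a_1^{-1}h_1a_1a_2=a_1^{-1}h_1R_{12}a_2a_1R_{21}^{-1}=a_1^{-1}R_{21}^{-1}a_2h_1a_1R_{21}^{-1}=a_2R_{12}^{-1}a_1^{-1}h_1a_1R_{21}^{-1}.
\]
Thus, $h'$ is a moment map for the second copy.

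For $Z=a$, we have $\eta-\xi=Pa_2$ and $\xi'-\eta'=a_2P$, while $v_Z(a)=\eta a-a\xi'=\xi a-a\eta'$.
Apply \eqref{Add} to $(h,\omega)[a][h'][a^{-1}]$ with the successive elements $\xi,\eta,\xi',\eta',\xi$.
The factors $[a]$ and $[a^{-1}]$ together contribute $da$, so the other two contribute $-da$.
For $Z=h$, we have $v_Z=(\zeta\oplus0)_X$ with $\zeta=\rr_{12}h_2+h_2\rr_{21}$.
Here $\xi=\zeta-Ph_2$, $\eta=\zeta-h_2P$, and $\xi'=\eta'=0$, so \eqref{QH} gives $-dh$.
\end{proof}

\section{Stokes algebras}
Fix $G=GL(V)$, a decomposition $V=V_1\oplus\cdots\oplus V_k$ into consecutive blocks, and $H=\prod GL(V_a)$.
We first quantize a single Stokes matrix and then a chain of them.

\subsection{A single Stokes matrix}
\subsubsection{Sectors}
Let $\rho$ be the $R$-matrix of $H$ on $V\otimes V$, and let $\Pi_a$ be the projection onto $V_a$.
Then
\[
R=\rho+\Xi,\qquad \Xi:=\nu\sum_{a>b}(\Pi_a\otimes\Pi_b)P,
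\]
and $\widetilde R:=\rho+\Xi_{21}$ is the $R$-matrix for the reverse order of the blocks.
Note that $\rho$ is the identity on $V_a\otimes V_b$ for $a\neq b$.

We call integers \textit{sectors}.
An even sector $s$ carries the given order of the blocks and $R^{(s)}:=R$.
An odd sector carries the reverse order and $R^{(s)}:=\widetilde R$.
A matrix is \textit{$s$-upper} or \textit{$s$-lower} if it is block triangular for the order of $s$, and \textit{unipotent} if its diagonal blocks are also identities.
Thus, $R^{(s)}_{12}$ is $s$-lower in leg 1 and $s$-upper in leg 2, and its block diagonal part in either leg is $\rho$.
We set
\[
R^{s,t}:=\begin{cases}R^{(s)}&s=t,\\ \rho& s\neq t.\end{cases}
\]
Let $\cP^s_+$ and $\cP^s_-$ be the quotients of the FRT Hopf algebra of $R^{(s)}$ in which $T$ is $s$-upper and $s$-lower, respectively.
They are flat over $\LL$ \cite{PW}.
We write $D$ for the block diagonal part of $T$.

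\subsubsection{Definition of $\cY_s$ and PBW}
The algebra $\cY_s$ is generated by the entries of an $s$-upper unipotent matrix $S=S^{(s)}$, subject to
\begin{equation}\label{Self}
R^{(s-1)}_{21}S_1\rho_{12}S_2=S_2\rho_{21}S_1R^{(s)}_{12}.
\end{equation}
At $q=1$, it is the coordinate ring of the group $\mathrm{Sto}_s$ of such matrices.

\begin{lem}\label{YLem}
We have the following:
\begin{enumerate}
\item $\cY_s$ is a comodule algebra over $\cP^s_+$ via $S\mapsto D^{-1}ST$, and over $\cP^{s-1}_-$ via $S\mapsto T^{-1}SD$.
\item $\cY_s$ is a free $\LL$-module.
\end{enumerate}
\end{lem}

\begin{proof}
Write either map as $S\mapsto K^{-1}SK'$.
Taking the block diagonal part of the FRT relation in one leg gives $\rho_{12}K_1'K_2=K_2K_1'\rho_{12}$.
Moreover, $D$ satisfies the FRT relation for both $R$ and $\widetilde R$, because $\Xi D_1D_2=D_2D_1\Xi$.
Hence, $K$ satisfies it for $R^{(s-1)}$ and $K'$ satisfies it for $R^{(s)}$.
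The left side of \eqref{Self} is sent to
\[
R^{(s-1)}_{21}K_1^{-1}K_2^{-1}S_1\rho_{12}S_2K_1'K_2'=K_2^{-1}K_1^{-1}S_2\rho_{21}S_1K_2'K_1'R^{(s)}_{12},
\]
which is the image of the right side.
This proves (1).

For (2), note that $\rho_{21}^{-1}R_{21}^{(s-1)}=R_{12}^{(s)}\rho_{12}^{-1}$.
Thus, $S=1$ solves \eqref{Self}, and (1) gives a homomorphism $\cY_s\to\cP^s_+$ with $S\mapsto D^{-1}T$.
In the $H$-braided product $\cO_q(H)\bt\cY_s$, we have $S_1D_2=D_2\rho_{12}^{-1}S_1\rho_{12}$, and therefore
\[
R_{12}^{(s)}D_1S_1D_2S_2=D_2D_1\rho_{21}^{-1}R_{21}^{(s-1)}S_1\rho_{12}S_2=D_2S_2D_1S_1R_{12}^{(s)}.
\]
So $T\mapsto DS$ defines a homomorphism $\cP^s_+\to\cO_q(H)\bt\cY_s$.
The composite of the two is the inclusion of $\cY_s$, whence $\cY_s\subset\cP_+^s$ is torsion-free.
Its weight spaces for the center of $H$ are finitely generated, so it is free.
\end{proof}

\subsection{Chains}
Let $\cA$ be a Hamiltonian $G$-algebra with moment map $M$, and let $m\ge0$.

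\subsubsection{Definition of $\cS^m(\cA)$ and PBW}
Consider the ordered list of \textit{factors}
\begin{equation}\label{List}
\cY_{1-m},\ \ldots,\ \cY_0,\ \cA,\ \cY_1,\ \ldots,\ \cY_m.
\end{equation}
A \textit{generating matrix} is either some $S^{(s)}$, to which we assign the sectors $(s-1,s)$, or a $G$-covariant matrix over $\cA$, to which we assign $(0,0)$.
The algebra $\cS^m(\cA)$ is generated by the factors, subject to
\begin{equation}\label{Cross}
(R_{12}^{s,t})^{-1}Z'_1R_{12}^{s',t}Z_2=Z_2(R_{12}^{s,t'})^{-1}Z'_1R_{12}^{s',t'}
\end{equation}
whenever $Z$ has sectors $(t,t')$, $Z'$ has sectors $(s,s')$, and $Z'$ belongs to a factor to the right of that of $Z$.
For $m=0$, it is $\cA$ itself.

\begin{prop}\label{PBW}
Multiplication identifies the tensor product of the factors \eqref{List} with $\cS^m(\cA)$.
In particular, $\cS^m(\cA)$ is an $H$-algebra.
\end{prop}

\begin{proof}
For each pair of factors, we define a twisting map $y\otimes x\mapsto x_{(0)}\otimes y_{(0)}\langle y_{(1)},x_{(1)}\rangle$, where $x$ is in the left factor and $y$ is in the right one.
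If the factors share a sector $s$, we use the $\cP_+^s$-coaction on $x$ and the $\cP_-^s$-coaction on $y$.
By triangularity, the form attached to $R^{(s)}$ descends to $\cP^s_-\otimes\cP^s_+$.
If they share no sector, we use the $H$-coactions.
By Lemma \ref{YLem}(1), all of these are comodule algebra structures, so each twisting map respects both multiplications.
Since $\langle D_1,T_2\rangle=\langle T_1,D_2\rangle=\rho_{12}$, the twisting map on generating matrices is \eqref{Cross}.

By \cite{JLPV}, the twisting maps make the tensor product an associative algebra provided that they satisfy the braid relation on every triple of factors.
They preserve $\cA$ and the span of the entries of each $S^{(s)}$, so it suffices to check this on those subspaces.
Draw $\cA$ as one strand labeled $0$.
The span of the entries of $S^{(s)}$ is a quotient of $V^*\otimes V$, which we draw as two strands labeled $s-1$ and $s$.
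Each twisting map then lifts to a composite of crossings.
Two strands with the same label $s$ cross by the braiding of $R^{(s)}$, and all other pairs cross by the braiding of $H$.

It remains to check the braid relation for three strands from different factors.
If their labels agree, this is the Yang--Baxter equation.
Otherwise, since the labels weakly increase from left to right, one of the outer strands has a label different from both of the others.
That strand crosses them by the braiding of $H$.
The remaining crossing is $H$-colinear, so the braid relation follows from naturality.
\end{proof}

\subsubsection{Monodromy}
We set
\[
N:=S^{(1-m)}\cdots S^{(0)}\,M\,S^{(1)}\cdots S^{(m)}.
\]

\begin{lem}\label{Mono}
For every generating matrix $Z$, with sectors $(t,t')$, we have
\begin{equation}\label{Master}
R_{21}^{t,-m}N_1R_{12}^{m,t}Z_2=Z_2R_{21}^{t',-m}N_1R_{12}^{m,t'}.
\end{equation}
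\end{lem}

\begin{proof}
Write $N=N'Z^\circ N''$, where $Z^\circ$ is the term of $N$ that belongs to the same factor as $Z$.
Relation \eqref{Cross} is multiplicative in each of its two matrices.
It therefore holds for $N'$ with sectors $(-m,t)$ and for $N''$ with sectors $(t',m)$:
\begin{align*}
N_1'(R_{21}^{t,t})^{-1}Z_2R_{21}^{t',t}&=(R_{21}^{t,-m})^{-1}Z_2R_{21}^{t',-m}N_1',\\
N_1''R_{12}^{m,t}Z_2&=R_{12}^{t',t}Z_2(R_{12}^{t',t'})^{-1}N''_1R_{12}^{m,t'}.
\end{align*}
Next, \eqref{Mom} and \eqref{Self} can both be written as
\begin{equation}\label{Own}
Z_1^\circ R_{12}^{t',t}Z_2(R_{12}^{t',t'})^{-1}=(R_{21}^{t,t})^{-1}Z_2R_{21}^{t',t}Z_1^\circ.
\end{equation}
Moving $Z_2$ past $N''_1$, $Z^\circ_1$, and $N'_1$ in turn gives \eqref{Master}.
\end{proof}

\section{Quantum fission}
We keep the notation of the previous section and set $r=m+1$.

\subsection{Gauss decomposition}
A \textit{Gauss decomposition} of $N$ is a factorization $N=wgw'$, where $w$ is $m$-upper unipotent, $w'$ is $m$-lower unipotent, and $g$ is block diagonal and invertible.
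It is unique when it exists.
The blocks of $g$ are the \textit{pivots}.
They are computed one at a time as Schur complements, starting from the last block in the order of the sector $m$.

\begin{defn}
The \textit{fission} $\cF^r(\cA)=\cF^r_{G,H}(\cA)$ is the universal algebra over $\cS^m(\cA)$ in which $N$ has a Gauss decomposition.
\end{defn}

\begin{thm}\label{Fission}
$\cF^r(\cA)$ is a Hamiltonian $H$-algebra with moment map $g$.
It is obtained from $\cS^m(\cA)$ by successively inverting the quantum determinants of the pivots.
\end{thm}

\begin{proof}
Suppose that the first $j-1$ pivots have been inverted in this way, giving an $H$-algebra $\cA'$.
Restrict $N$ to the corner formed by the last $j$ blocks.
Over $\cA'$, this corner factors uniquely as $wgw'$, where the $j$th pivot need not be invertible.
By uniqueness, $g$ is covariant.

The sectors $m$ and $-m$ carry the same order.
In \eqref{Master}, the $R$-matrices to the left of $N_1$ are thus $m$-upper in leg 1, and those to its right are $m$-lower.
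Hence, \eqref{Master} restricts to the corner, where it takes the form
\[
u\,(\rho_{21}g_1\rho_{12})\,u'Z_2=Z_2\,\hat u\,(\rho_{21}g_1\rho_{12})\,\hat u'.
\]
In leg 1, the matrices $u,\hat u$ are $m$-upper unipotent and $u',\hat u'$ are $m$-lower unipotent.
Rewrite this as
\[
(\rho_{21}g_1\rho_{12})\,(u'Z_2\hat u'^{-1})=(u^{-1}Z_2\hat u)\,(\rho_{21}g_1\rho_{12}).
\]
Each side is triangular in leg 1, and comparing the block diagonal parts gives \eqref{Mom} for $g$, the group $H$, and $Z$.

Thus, $g$ satisfies \eqref{Mom} on $\cS^m(\cA)$.
It then commutes with the first inverted determinant, which is invariant, and so it satisfies \eqref{Mom} on the first localization.
Repeating this, it does so on $\cA'$.
The $j$th pivot is therefore a moment matrix for its factor of $H$, and Proposition \ref{Std}(1) completes the inductive step.
\end{proof}

\begin{rem}\label{Spect}
If $\cA$ is Hamiltonian for $G\times G'$, we declare the Stokes matrices to be $G'$-invariant.
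They commute with the moment map for $G'$, which therefore remains a moment map.
Fissions and fusions along different factors of the group commute with one another, and so we can define $\cF^r_{G,H}$ for a product $G$ one factor at a time.
The relations are still \eqref{Self} and \eqref{Cross}, with the $R$-matrices of the product.
Finally, a quantum determinant that is invariant under the whole group commutes with all new generators.
By Proposition \ref{PBW}, inverting it commutes with $\cS^m$, and likewise with fusion.
\end{rem}

\subsection{Classical degeneration}
Boalch's fission space \cite[\S3]{Bo14} has coordinates $C\in G$, $h\in H$, and unipotent matrices $S_1,\ldots,S_{2r}$ that are alternately upper and lower triangular.
Its moment map for $H$ is $h^{-1}$.
Its moment map for $G$ and its two-form are the components of $[C^{-1}][h][S_{2r}]\cdots[S_1][C]$.

Let $(X',\omega')$ be the result of gluing it to a quasi-Hamiltonian $G$-variety $X$.
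On the slice $C=1$, we have $(\mu,\omega)=[S_1^{-1}]\cdots[S_{2r}^{-1}](h^{-1},\omega')$.
Since $[h][S][h^{-1}]=[hSh^{-1}]$ for unipotent $S$, we may move $g=h^{-1}$ to the middle of this product.
After renaming the Stokes matrices, $X'$ becomes the open subset of $X\times\prod_s\mathrm{Sto}_s$ on which $N$ has a Gauss decomposition.
Its moment map is $g$, and
\begin{equation}\label{Glue}
[S^{(1-m)}]\cdots[S^{(0)}]\,(\mu,\omega)\,[S^{(1)}]\cdots[S^{(m)}]=[w]\,(g,\omega')\,[w'].
\end{equation}

\begin{thm}\label{Class}
If $\cA$ is a quantization of $X$, then $\cF^r(\cA)$ is a quantization of $X'$.
\end{thm}

\begin{proof}
By Proposition \ref{PBW} and Theorem \ref{Fission}, $\cF^r(\cA)$ is flat and becomes $\CC[X']$ at $q=1$.
We must check \eqref{Quant} for a generating matrix $Z$ with sectors $(t,t')$.
Write $v=v_Z$, let $\rr^{s,t}$ be the first-order term of $R^{s,t}$, and set
\[
\xi^s=Z_2\rr_{21}^{t',s}-\rr_{21}^{t,s}Z_2,\qquad \eta^s=\rr_{12}^{s,t}Z_2-Z_2\rr_{12}^{s,t'}.
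\]
In leg 1, $\xi^s$ is $s$-upper and $\eta^s$ is $s$-lower, and both are block diagonal unless $s\in\{t,t'\}$.
Their block diagonal parts are the elements $\xi$ and $\eta$ attached to $Z$ by the group $H$.
For a term $Y$ of $N$ with sectors $(s,s')$, relations \eqref{Cross} and \eqref{Own} give
\[
v(Y)=\begin{cases}
\xi^sY-Y\xi^{s'}& Y\text{ is to the left of }Z^\circ,\\
\xi^tY-Y\eta^{t'}& Y=Z^\circ,\\
\eta^sY-Y\eta^{s'}& Y\text{ is to the right of }Z^\circ.
\end{cases}
\]
We can therefore apply \eqref{Add} to the left side of \eqref{Glue}.
There are three kinds of contributions.
\begin{enumerate}
\item A Stokes matrix $Y\neq Z^\circ$ contributes $0$.
If it is on the left, then $\xi^s$ and $\xi^{s'}$ are $s'$-upper while $dY\,Y^{-1}$ and $Y^{-1}dY$ are strictly $s'$-upper, so the traces vanish.
If it is on the right, the same argument applies with $s$-lower matrices.
\item If $Z^\circ\neq M$, then $(\mu,\omega)$ contributes $0$.
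Indeed, the formulas for $v(Y)$ hold for all covariant matrices over $\cA$.
Thus, the component of $v$ along $X$ is $\xi^0_X$ or $\eta^0_X$, and \eqref{QH} applies.
\item The term $Z^\circ$ contributes $-dZ$.
If $Z^\circ=M$, this is our hypothesis.
Otherwise, $\rr^{t,t}_{21}$ and $\rr^{t',t'}_{12}$ have the same off-diagonal part $\sigma$, and $\tr_1(\sigma K_1)=K_2$ for strictly $t'$-upper $K$.
Up to block diagonal terms, $\xi^t=-\sigma Z_2$ and $\eta^{t'}=-Z_2\sigma$.
The contribution is $-\frac12(dZ\,Z^{-1}\cdot Z+Z\cdot Z^{-1}dZ)=-dZ$.
\end{enumerate}

Now consider the right side of \eqref{Glue}.
Since $v(N)=\xi^{-m}N-N\eta^m$, the uniqueness of the Gauss decomposition gives
\[
v(w)=\xi^{-m}w-w\xi,\qquad v(g)=\xi g-g\eta,\qquad v(w')=\eta w'-w'\eta^m.
\]
As in (1), $[w]$ and $[w']$ contribute $0$.
Hence, $\alpha_{(g,\omega')}(v;\xi,\eta)=-dZ$.
In the situation of Remark \ref{Spect}, the part of $\alpha$ coming from $G'$ is carried along unchanged.
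\end{proof}

\subsection{Wild character varieties and coloured quivers}\label{Wild}
Let $Q=A_rz^{-r}+\cdots+A_1z^{-1}$ be an irregular type, with each $A_i$ diagonal.
Let $H_i$ be the centralizer of $A_i,\ldots,A_r$, and order the basis so that every $H_i$ is block diagonal.
We define
\[
\cF_Q:=\cF^1_{H_2,H_1}\circ\cF^2_{H_3,H_2}\circ\cdots\circ\cF^r_{G,H_r}.
\]
The space of Stokes data for $Q$ is obtained by gluing the corresponding fission spaces end to end.
The space of Stokes representations of a curve is obtained by gluing one such space to each boundary circle of $\Hom(\Pi,G)$, and its affine quotient is the wild character variety \cite[\S\S7--8]{Bo14}.
Proposition \ref{Tame}, Theorem \ref{Class}, and Lemma \ref{QLem} now give part (1) of the Main Theorem:

\begin{cor}
Applying $\cF_{Q_i}$ at the $i$th boundary circle of the algebra from Proposition \ref{Tame} yields a quantization of the space of Stokes representations with irregular types $(Q_i)$.
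Its invariants form a flat deformation of the wild character variety that induces Boalch's bracket.
\end{cor}

Next, consider a complete multipartite graph with ordered parts $I_1,\ldots,I_k$ and a space $V_i$ at each node.
Let $W_j=\bigoplus_{i\in I_j}V_i$.
Choose $Q=A_2z^{-2}+A_1z^{-1}$ such that the $W_j$ are the eigenspaces of $A_2$ and the $V_i$ are the joint eigenspaces of $A_1$ and $A_2$.
Boalch's space of invertible representations of the graph is the gluing of the Stokes data for $Q$ to a point \cite[\S5]{Bo15}.
It is therefore quantized by $\cF_Q(\LL)$, where $\LL$ has moment map $1$.

In a \textit{coloured quiver} $\Gamma$, each connected monochromatic subgraph is complete multipartite.
The space of invertible representations of $\Gamma$ is the fusion, in a chosen order, of the spaces attached to these subgraphs.
We define $\cD_\Gamma$ to be the corresponding fusion of the algebras $\cF_Q(\LL)$.
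By Lemma \ref{QLem}, it is a quantization.
Together with Proposition \ref{Edge} below, this proves part (2) of the Main Theorem.

\section{Fourier--Laplace isomorphism}
For an ordered decomposition, we write $\cB(V_1,\ldots,V_k):=\cF^2_{G,H}(\LL)$.
Here $N=S^{(0)}S^{(1)}$, and its Gauss decomposition has the form lower $\times$ diagonal $\times$ upper.
In this section, isomorphisms of Hamiltonian algebras are equivariant and preserve moment maps.

\subsection{Edges}
We will repeatedly use the following criterion.

\begin{lem}\label{Rigid}
Let $\cA$ be $\cS^1(\LL)$, $\cB(V_1,\ldots,V_k)$, or a fission $\cF^1$ of the latter.
A surjection from $\cA$ onto a flat algebra is an isomorphism if it is one at $q=1$.
\end{lem}

\begin{proof}
The kernel $J$ satisfies $J=(q-1)J$, so it suffices to show that $\bigcap_j(q-1)^j\cA=0$.
This holds for $\cS^1(\LL)$, which is free.
It is preserved by inverting a quantum determinant that is not a zero divisor at $q=1$.
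Our determinants have this property, since at $q=1$ they are functions on an irreducible variety with value $1$ at the origin.
\end{proof}

For two blocks $U\oplus W$, write $S^{(0)}=\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$ and $S^{(1)}=\left(\begin{smallmatrix}1&0\\b&1\end{smallmatrix}\right)$.

\begin{prop}\label{Edge}
$\cB(U,W)$ is generated by the entries of $a$, $b$, and $(1+ab)^{-1}$, subject to
\begin{equation}\label{Jor}
R_{21}a_1a_2=a_2a_1R_{12},\qquad R_{21}b_1b_2=b_2b_1R_{12},\qquad a_2R_{12}^{-1}b_1=b_1R_{12}a_2+\nu P.
\end{equation}
Its moment map is $(1+ab)\oplus(1+ba)^{-1}$.
\end{prop}
\noindent This is Jordan's algebra for an edge, in the normalization of \cite[\S4.1]{Wen} and up to reversing the bases.

\begin{proof}
The relations \eqref{Jor} are block components of \eqref{Self} and \eqref{Cross}.
The algebra that they define is spanned by ordered monomials \cite{Jor}.
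These are linearly independent in $\cS^1(\LL)$, because this algebra is flat and they are independent at $q=1$.
Thus, \eqref{Jor} presents $\cS^1(\LL)$.
The pivots of $N$ are $1+ab$ and $1-b(1+ab)^{-1}a=(1+ba)^{-1}$.
\end{proof}

\subsection{Three isomorphisms}
The classical forms of the results below are due to Boalch \cite{Bo15}.

\subsubsection{Nesting}
\begin{lem}\label{Nest}
For block diagonal subgroups $H\subset L\subset G$, there is an isomorphism of Hamiltonian $H$-algebras
\[
\cF^2_{G,H}(\LL)\cong\cF^2_{L,H}\left(\cF^2_{G,L}(\LL)\right).
\]
\end{lem}

\begin{proof}
Let $n,\bar n$ be the Stokes matrices for $(G,L)$, and let $u,\bar u$ be those for $(L,H)$.
We claim that
\[
S^{(0)}\mapsto un,\qquad S^{(1)}\mapsto\bar n\bar u
\]
defines a homomorphism $\cS^1_{G,H}(\LL)\to\cS^1_{L,H}(\cS^1_{G,L}(\LL))$.
Let $\lambda$ be the $R$-matrix of $L$, and let $\widetilde\lambda$ be the one obtained by reversing the $H$-blocks within each $L$-block.
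If $\Theta=R-\lambda$, then $\widetilde R=\widetilde\lambda+\Theta_{21}$, while reversing the $L$-blocks in $G$ gives the $R$-matrix $\lambda+\Theta_{21}$.
For $Z\in\{n,\bar n\}$, the relations \eqref{Cross} in the target are
\begin{align*}
Z_1\rho_{12}u_2&=\rho_{12}u_2\lambda_{12}^{-1}Z_1\lambda_{12},&
\bar u_1\rho_{12}Z_2&=\lambda_{12}Z_2\lambda_{12}^{-1}\bar u_1\rho_{12},\\
\bar u_1\rho_{12}u_2&=\rho_{12}u_2\lambda_{12}^{-1}\bar u_1\rho_{12},&
\bar n_1\lambda_{12}n_2&=\lambda_{12}n_2R_{12}^{-1}\bar n_1\lambda_{12}.
\end{align*}
They give \eqref{Cross} for the images:
\begin{align*}
\bar n_1\bar u_1\rho_{12}u_2n_2&=\bar n_1\rho_{12}u_2\lambda_{12}^{-1}\bar u_1\rho_{12}n_2\\
&=\rho_{12}u_2\lambda_{12}^{-1}\bar n_1\lambda_{12}n_2\lambda_{12}^{-1}\bar u_1\rho_{12}
=\rho_{12}u_2n_2R_{12}^{-1}\bar n_1\bar u_1\rho_{12}.
\end{align*}
They also give
\[
(un)_1\rho_{12}(un)_2=u_1\rho_{12}u_2\lambda_{12}^{-1}\cdot n_1\lambda_{12}n_2,\qquad
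(\bar n\bar u)_1\rho_{12}(\bar n\bar u)_2=\bar n_1\lambda_{12}\bar n_2\cdot\lambda_{12}^{-1}\bar u_1\rho_{12}\bar u_2,
\]
and the same with the legs exchanged.
Using \eqref{Self} for $n$ and $\bar n$, we reduce \eqref{Self} for $un$ and $\bar n\bar u$ to
\begin{align*}
(\widetilde\lambda_{21}+\Theta_{12})\,u_1\rho_{12}u_2\lambda_{12}^{-1}&=u_2\rho_{21}u_1\lambda_{21}^{-1}(\lambda_{21}+\Theta_{12}),\\
(\lambda_{12}+\Theta_{21})\,\lambda_{12}^{-1}\bar u_1\rho_{12}\bar u_2&=\lambda_{21}^{-1}\bar u_2\rho_{21}\bar u_1(\widetilde\lambda_{12}+\Theta_{21}).
\end{align*}
The terms without $\Theta$ are \eqref{Self} for $u$ and $\bar u$.
The terms with $\Theta$ involve two different $L$-blocks, where $\rho$ and $\lambda$ are the identity.
They agree because $\Theta K_1K_2=K_2K_1\Theta$ for any $L$-block diagonal matrix $K$.
This proves the claim.

The map is surjective, since $u$ and $\bar u$ are the $L$-block diagonal parts of $un$ and $\bar n\bar u$.
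At $q=1$, it is the semidirect product decomposition of the two unipotent groups.
By Lemma \ref{Rigid}, it is an isomorphism.

Finally, $N=u(n\bar n)\bar u$.
This matrix has a Gauss decomposition for $H$ if and only if $n\bar n$ has one for $L$, with middle factor $g_L$, and $ug_L\bar u$ has one for $H$.
In that case, $N$ and $ug_L\bar u$ have the same pivots.
By Remark \ref{Spect}, the two localizations and their moment maps agree.
\end{proof}

\subsubsection{Reversing an edge}
The next isomorphism is due to Jordan \cite{Jor}.
We include a proof in order to track the moment maps in our conventions.
If $g=1+ab$, then \eqref{Mom} gives the reflection equation for $g$ along with
\begin{equation}\label{gab}
R_{21}g_1R_{12}a_2=a_2g_1,\qquad g_1b_2=b_2R_{21}g_1R_{12}.
\end{equation}

\begin{lem}\label{Flip}
There is an isomorphism of Hamiltonian algebras $\cB(W,U)\cong\cB(U,W)$.
\end{lem}

\begin{proof}
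Let $c=-g^{-1}a$.
We check that the pair $(b,c)$ satisfies \eqref{Jor}.
By \eqref{gab}, $c_1c_2=g_1^{-1}R_{21}^{-1}g_2^{-1}R_{12}^{-1}a_1a_2$.
The relation for $a$ and the reflection equation then give
\[
R_{12}^{-1}c_1c_2=g_2^{-1}R_{12}^{-1}g_1^{-1}R_{21}^{-1}a_2a_1R_{21}^{-1}=c_2c_1R_{21}^{-1},
\]
which is the second relation with the legs exchanged.
For the third, \eqref{gab}, \eqref{Jor}, and the Hecke relation give
\[
b_2R_{12}^{-1}c_1=-g_1^{-1}b_2R_{21}a_1=-g_1^{-1}\left(a_1R_{12}b_2-\nu a_1b_1P-\nu P\right)=c_1R_{12}b_2+\nu P.
\]
Since $1+bc=(1+ba)^{-1}$ and $1+cb=g^{-1}$, we obtain a surjection $\cB(W,U)\to\cB(U,W)$ that preserves the moment maps.
It is bijective at $q=1$, and Lemma \ref{Rigid} applies.
\end{proof}

\subsubsection{Splaying a node}
\begin{lem}\label{Splay}
Let $W=V_1\oplus\cdots\oplus V_p$, and let $\cF^1$ be the corresponding fission along $GL(W)$.
There is an isomorphism of Hamiltonian algebras
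\[
\cF^1\left(\cB(U,W)\right)\cong\cB(U,V_1)\bt\cdots\bt\cB(U,V_p),
\]
where the braided product is taken along $GL(U)$.
\end{lem}

\begin{proof}
A Gauss decomposition can be computed in stages, so we may assume that $p=2$.
Let $(x,y)$ and $(z,y')$ be the generators of the two factors on the right.
Set $g=1+xy$ and $x'=gz$.
We claim that
\[
a\mapsto\begin{pmatrix}x&x'\end{pmatrix},\qquad b\mapsto\begin{pmatrix}y\\y'\end{pmatrix}
\]
respects \eqref{Jor}.
Besides the relations within $(x,y)$ and within $y'$, the block components of \eqref{Jor} are
\begin{gather*}
y_1'y_2=y_2y_1'R_{12},\qquad x_2y_1'=y_1'R_{12}x_2,\qquad R_{21}x_1'x_2=x_2x_1',\qquad x_1'y_2=y_2R_{21}x_1',\\
R_{21}x_1'x_2'=x_2'x_1'R_{12},\qquad x_2'R_{12}^{-1}y_1'=y_1'R_{12}x_2'+\nu g_2P,
\end{gather*}
together with two more that follow from the first and third by the Hecke relation.
The first two are instances of \eqref{Braid}.
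The other four follow from \eqref{Braid}, \eqref{gab}, and the relations for $(z,y')$:
\begin{align*}
R_{21}g_1z_1x_2&=R_{21}g_1R_{12}x_2z_1=x_2g_1z_1,\\
g_1z_1y_2&=g_1y_2R_{12}^{-1}z_1=y_2R_{21}g_1z_1,\\
R_{21}g_1z_1g_2z_2&=R_{21}g_1R_{12}g_2R_{12}^{-1}z_1z_2=g_2R_{21}g_1R_{21}^{-1}z_2z_1R_{12}=g_2z_2g_1z_1R_{12},\\
g_2z_2R_{12}^{-1}y_1'&=g_2y_1'R_{12}z_2+\nu g_2P=y_1'R_{12}g_2z_2+\nu g_2P.
\end{align*}

Under this map, $1+ab$ goes to $(1+xy)(1+zy')$.
The image of $1+ba$ factors as lower $\times$ diagonal $\times$ upper, with pivots $1+yx$ and
\[
1+y'x'-y'x(1+yx)^{-1}yx'=1+y'z.
\]
Inverting gives the Gauss decomposition of $(1+ba)^{-1}$ required by $\cF^1$.
Thus, the map extends to $\cF^1(\cB(U,W))$ and preserves the moment maps.
It is surjective, and it is bijective at $q=1$, so Lemma \ref{Rigid} applies.
\end{proof}

\subsection{Readings}
Return to the complete $k$-partite graph of \ref{Wild}, with $k\ge2$.
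Fix a part $I_j=\{i_1,\ldots,i_p\}$ and let
\[
U=W_{j+1}\oplus\cdots\oplus W_k\oplus W_1\oplus\cdots\oplus W_{j-1}.
\]
Let $Q_j$ be the restriction of $Q$ to $U$.

\subsubsection{Isomorphism before reduction}
\begin{thm}\label{FL}
There is an isomorphism of Hamiltonian $\prod_iGL(V_i)$-algebras over $\LL$:
\[
\cF_Q(\LL)\cong\cF_{Q_j}\left(\cB(U,V_{i_1})\bt\cdots\bt\cB(U,V_{i_p})\right).
\]
\end{thm}

\begin{proof}
First take $j=1$, and let $\cF^2_U$ denote the fission of $GL(U)$ into the blocks $W_l$.
Lemmas \ref{Nest} and \ref{Flip} give
\[
\cB(W_1,\ldots,W_k)\cong\cF^2_U\left(\cB(W_1,U)\right)\cong\cF^2_U\left(\cB(U,W_1)\right)\cong\cB(W_2,\ldots,W_k,W_1).
\]
Iterating this, we obtain $\cB(W_1,\ldots,W_k)\cong\cF^2_U(\cB(U,W_j))$ for every $j$.
Now apply $\cF^1$ along each $GL(W_l)$.
The left side becomes $\cF_Q(\LL)$.
On the right, the fissions with $l\neq j$ combine with $\cF^2_U$ to form $\cF_{Q_j}$.
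The fission along $GL(W_j)$ commutes with these by Remark \ref{Spect}, and Lemma \ref{Splay} computes it.
\end{proof}

\subsubsection{Quantum Hamiltonian reduction}\label{Red}
We now base change to a field $\KK$ over $\LL$ in which $q$ is not a root of unity, so that comodules are semisimple.
The definition of fission and Theorem \ref{Fission} are unchanged over $\KK$.
For a Hamiltonian $G$-algebra $\cA$ and a central element $\kappa\in G(\KK)$, let $J\subset\cA$ be the left ideal generated by the entries of $M-\kappa$.
The reduction
\[
\cA\git_\kappa G:=(\cA/J)^G=\cA^G/J^G
\]
is an algebra \cite{GJS}.
The \textit{quantized multiplicative quiver variety} of a coloured quiver is
\[
\cM_\Gamma(\kappa):=\cD_\Gamma\git_\kappa\textstyle\prod_iGL(V_i).
\]

\begin{lem}\label{Stages}
Let $\cA$ be Hamiltonian for $G\times G'$.
Then $\cA\git_\kappa G$ is a Hamiltonian $G'$-algebra, and its reduction by $G'$ is the reduction of $\cA$ by $G\times G'$.
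Moreover, reduction by $G$ commutes with fissions and braided products along $G'$.
\end{lem}

\begin{proof}
The moment map $M'$ for $G'$ is $G$-invariant, so it descends to $\cA^G/J^G$.
By semisimplicity, the $G$-invariants of the left ideal generated by $M'-\kappa'$ form the left ideal of $\cA^G$ that it generates.
This proves the first assertion.
A fission or braided product along $G'$ tensors $\cA$ with $G$-invariant factors that commute with $M$, and then possibly inverts invariant quantum determinants.
Both steps are exact, commute with taking $G$-invariants, and carry $J$ to the corresponding left ideal.
\end{proof}

A simply-laced \textit{supernova graph} $\Gamma$ consists of a monochromatic complete $k$-partite core with a leg of type $A$ attached to each core node.
Each edge of a leg has its own colour, and we fuse the core first.
Classically, a leg encodes a conjugacy class at its end node.
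Accordingly, as in \cite{Jor}, we define a \textit{quantized conjugacy class} to be the reduction of the algebra of a leg at all nodes except the end node.

Let $\cC_i$ be the quantized conjugacy class of the leg at the core node $i$.
For $i\in I_j$, prolonging this leg by one edge gives a quantized conjugacy class for $GL(U)$:
\[
\widehat\cC_i:=\left(\cB(U,V_i)\bt\cC_i\right)\git_{\kappa_i}GL(V_i).
\]
The readings of $\Gamma$ \cite[\S9]{Bo15} describe connections on $\mathbb{P}^1$.
The first has rank $\sum_l\dim W_l$ and a single pole, of irregular type $Q$.
For each $j$, there is another of rank $\dim U$, with a pole of irregular type $Q_j$ and $|I_j|$ simple poles.
Their quantized wild character varieties are, respectively,
\begin{align*}
\cM_0&:=\Big(\cF_Q(\KK)\bt\bigotimes_i\cC_i\Big)\git_\kappa\prod_iGL(V_i),\\
\cM_j&:=\Big(\cF_{Q_j}\big(\widehat\cC_{i_1}\bt\cdots\bt\widehat\cC_{i_p}\big)\bt\bigotimes_{i\notin I_j}\cC_i\Big)\git_\kappa\prod_{i\notin I_j}GL(V_i),
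\end{align*}
where $i$ runs over the core nodes.
The following is part (3) of the Main Theorem.

\begin{thm}
For all dimension vectors and all $\kappa$, there are algebra isomorphisms
\[
\cM_\Gamma(\kappa)\cong\cM_0\cong\cM_1\cong\cdots\cong\cM_k.
\]
\end{thm}

\begin{proof}
Reducing first at the nodes outside the core, Lemma \ref{Stages} gives $\cM_\Gamma(\kappa)\cong\cM_0$.
In $\cM_0$, replace $\cF_Q(\KK)$ using Theorem \ref{FL}, and reduce first at the nodes $i\in I_j$.
By Remark \ref{Spect} and Lemma \ref{Stages}, fusing with $\cC_i$ and reducing by $GL(V_i)$ both commute with the operations along $GL(U)$.
They therefore replace each factor $\cB(U,V_i)$ with $\widehat\cC_i$.
The remaining reduction yields $\cM_j$.
\end{proof}

\end{document}
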